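\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\mult}[3]{\operatorname{m}_{#1}(#2 \leadsto #3)}
\newcommand{\hh}[1]{\mathrm{h}^0_{\p}(#1)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{len}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
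\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\title{A short proof that F-splitting signatures exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mukhopadhyay and Smirnov used Markov chains to count the copies of an indecomposable module in the Frobenius pushforwards of another module. They proved that the normalized counts are Ces\`aro summable, and that they converge under any one of several extra hypotheses. We give a short, elementary proof of their theorem. It shows that the counts always converge, with error $O(p^{-e})$. The main step is an inequality for direct summands that holds in any characteristic and follows from the rank--nullity theorem. The same inequality shows that every indecomposable F-contributor over a complete local ring is strongly F-regular, as Mukhopadhyay and Smirnov conjectured.
\end{abstract}

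\maketitle
\tableofcontents

\section{Introduction}

Over a ring $R$ of prime characteristic $p$, restricting scalars along the iterates of Frobenius turns a module $M$ into a sequence of modules $F^e_*M$. The way these modules decompose reflects the singularities of $R$. The best understood case is that of the free summands of $F^e_*R$. Their asymptotic proportion is the F-signature \cite{SVdB,HL}, which exists by a theorem of Tucker \cite{Tucker} and is positive exactly for strongly F-regular rings \cite{AL}.

In this introduction, $(R,\m,k)$ is a complete noetherian local ring of characteristic $p$ with perfect residue field, and modules are finitely generated. For $N\neq 0$, write $\mult{e}{M}{N}$ for the largest $a$ such that $N^{\oplus a}$ is a direct summand of $F^e_*M$. The following notion goes back to Yao \cite{Yao}. We use the form given in \cite{MS}.

\begin{definition*}
The module $N$ is an \emph{F-contributor to $M$} if
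\[
\limsup_{e\to\infty}\ p^{-e\dim M}\mult{e}{M}{N}>0 .
\]
It is an \emph{F-contributor} if it is an F-contributor to itself.
\end{definition*}

For non-free $N$, convergence of these normalized counts was first established under finite F-representation type \cite{SVdB,Yao} and for rings of invariants \cite{HN,HS}. The general case is recorded as open in \cite{ST}. The strongest result we know of is the main theorem of \cite{MS}.

\begin{theorem*}[Mukhopadhyay--Smirnov]
Let $R$ be a domain and $N$ be indecomposable.
\begin{enumerate}
\item The sequence $p^{-e\dim M}\mult{e}{M}{N}$ is Ces\`aro summable.
\item It converges if $N$ splits from both $F^{e_0}_*N$ and $F^{e_0+1}_*N$ for some $e_0\geq1$.
\item An F-contributor $N$ to $M$ is an F-contributor to itself.
\end{enumerate}
Furthermore, $p^{-e\dim R}\mult{e}{M}{N}$ converges if \textup{(a)} $R$ has a strongly F-regular local module-finite extension, or \textup{(b)} $\dim R\leq 2$, or \textup{(c)} $M$ has finitely many F-contributors.
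\end{theorem*}

In \cite{MS}, parts (1)--(3) come from limit theorems for Markov chains with countably many states. Each of the three special cases then has its own argument excluding periodicity. Case (a) uses a theory of strongly F-regular modules, case (b) adds depth and Ext estimates, and case (c) uses the F-surjective signature of \cite{ST}. We replace all of this with one argument, which needs none of the extra hypotheses.

\begin{theoremx}\label{thm:A}
Let $M\neq0$ and $N$ be $R$-modules with $N$ indecomposable.
\begin{enumerate}
\item The sequence $p^{-ed}\mult{e}{M}{N}$ converges for every $d\geq\dim M$, and in particular for $d=\dim M$ and for $d=\dim R$.
\item An F-contributor $N$ to $M$ is an F-contributor to itself.
\end{enumerate}
\end{theoremx}

A convergent sequence is Ces\`aro summable, so Theorem~\ref{thm:A} contains every assertion of the theorem of Mukhopadhyay and Smirnov. It is a direct consequence of an asymptotic formula. For a prime $\p$, let $\hh{M}$ be the length of $\Hh^0_\p(M)_\p$ over $R_\p$. If $R$ is a domain and $\p=0$, this is the rank of $M$.

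\begin{theoremx}\label{thm:B}
Let $N$ be indecomposable, $\p\in\Ass N$, and $d=\dim R/\p$. There is a real number $s_\p(N)\geq0$ such that, for every module $M$,
\[
\mult{e}{M}{N}=\hh{M}\,s_\p(N)\,p^{ed}+O(p^{e(d-1)}).
\]
The implied constant depends only on $M$ and $\p$.
\end{theoremx}

Theorem~\ref{thm:B} also contains the second theorem in the introduction of \cite{MS}, which treats arbitrary associated primes along arithmetic progressions; see Remark~\ref{rem:periodic}. A few more lines give the universality conjecture of \cite{MS} for complete rings.

\begin{theoremx}\label{thm:C}
An indecomposable F-contributor $N$ is a strongly F-regular module, and its annihilator is a prime ideal $\p$. If $\p\in\Ass M$, then $N$ splits from $F^e_*M$ for all large $e$.
\end{theoremx}

The model for our proof is Polstra and Tucker's proof that the F-signature exists \cite[Theorem~3.2]{PT}, which builds on \cite{Monsky,Tucker}. They show that passing to a submodule lowers the free rank by at most the number of generators of the quotient \cite[Lemma~2.1]{PT}. They then compare $F_*R$ with a free module and sum a geometric series. What is needed is a substitute for their lemma when $R$ is replaced by $N$. Ours says, in its simplest form, that
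\begin{quote}
if an endomorphism $T$ of $X$ factors through $Y$, then the multiplicity of $N$ in $X$ exceeds its multiplicity in $Y$ by at most the number of generators of $\coker T$.
\end{quote}
The multiplicity of $N$ in $X$ is measured by the value $S(X)$ of Auslander's simple functor \cite{Auslander}. We observe that $S(X)$ is naturally a subquotient of $X/\m X$, and that the corank of a linear operator cannot increase on passing to a subquotient. This is the only new ingredient. From \cite{MS} we take the use of $\mathrm{h}^0_\p$ at associated primes and the splitting argument in Lemma~\ref{lem:generic}, which we prove again here.

\subsection*{Organization of the material}
Section~\ref{sec:summands} proves the inequality. Section~\ref{sec:existence} deduces Theorems~\ref{thm:B} and~\ref{thm:A}, allowing any F-finite residue field. The proof of the theorem of Mukhopadhyay and Smirnov is complete at Corollary~\ref{cor:main}. In Subsection~\ref{sub:beyond} we extend Theorem~\ref{thm:A} to all F-finite rings that are local or satisfy the Krull--Remak--Schmidt condition. Section~\ref{sec:contributors} proves Theorem~\ref{thm:C}, and Section~\ref{sec:conjectures} discusses the other conjectures of \cite{MS}.

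\section{Counting direct summands}\label{sec:summands}

\noindent\textbf{Notation and conventions.}
Rings are commutative and noetherian, and modules are finitely generated. For $N\neq0$, we let $\nu(X,N)$ be the largest $a$ such that $N^{\oplus a}$ is a direct summand of $X$. Over a local ring $(R,\m,k)$, we write $\len X$ for the length of $X$ and $\mu(X)=\dim_kX/\m X$. For an ideal $I$, the submodule of elements of $X$ killed by a power of $I$ is $\Hh^0_I(X)$.

In this section, $(R,\m,k)$ is a complete local ring of any characteristic and $N$ is an indecomposable module. We use the standard fact that $\End_R(N)$ is then a local ring, meaning that its nonunits form a two-sided ideal $\mathfrak r$ \cite[Chapter~1]{LW}.

\subsection{The simple functor}
Let $J(X)\subseteq\Hom_R(N,X)$ be the set of maps that are not split injections, and put
\[
S(X)=\Hom_R(N,X)/J(X).
\]
This is the simple functor attached to $N$ in \cite{Auslander}. The next lemma is well known.

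\begin{lemma}\label{lem:simple}
The assignment $S$ is an additive functor to $R$-modules. Moreover, $1\leq\len S(N)<\infty$ and
\[
\len S(X)=\nu(X,N)\,\len S(N).
\]
In particular, $\nu(-,N)$ is additive on direct sums.
\end{lemma}

\begin{proof}
A map $h$ lies in $J(X)$ if and only if $uh\in\mathfrak r$ for all $u\colon X\to N$. Hence $J(X)$ is a submodule, and every map $X\to Y$ carries $J(X)$ into $J(Y)$. So $S$ is an additive functor. The module $S(N)=\End_R(N)/\mathfrak r$ is nonzero and finitely generated, and it is killed by $\m$ by Nakayama's lemma. Finally, write $X\cong N^{\oplus a}\oplus X'$ with $a=\nu(X,N)$. There is no split injection $N\to X'$, so $S(X')=0$ and $S(X)\cong S(N)^{\oplus a}$.
\end{proof}

\subsection{The main inequality}
The statement quoted in the introduction is the case $I=0$ of the following.

\begin{proposition}\label{prop:key}
Let $I$ be an ideal with $\Hh^0_I(N)\neq0$. Let $T$ be an endomorphism of a module $X$, and put $Q=\Hh^0_I(X)/T\,\Hh^0_I(X)$. Then
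\begin{enumerate}
\item $\len\coker S(T)\leq\mu(Q)$;
\item if $T$ factors through $Y$, then $\nu(X,N)\leq\nu(Y,N)+\mu(Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Consider the functor $G=\Hh^0_I(-)\otimes_Rk$, with values in finite-dimensional vector spaces. By Nakayama's lemma we may choose $0\neq v\in G(N)$. Define an $R$-linear map
\[
\varepsilon\colon\Hom_R(N,X)\longrightarrow G(X),\qquad \varepsilon(h)=G(h)(v).
\]
Since $\varepsilon(Th)=G(T)\varepsilon(h)$, the image $V$ of $\varepsilon$ is stable under $T$. If $h$ is a split injection, then so is $G(h)$, and hence $\varepsilon(h)\neq0$. Thus $\ker\varepsilon\subseteq J(X)$, and we obtain a surjection $V\to S(X)$ commuting with $T$.

The kernel and the cokernel of an endomorphism of a finite-dimensional vector space have the same dimension. Therefore
\begin{align*}
\len\coker S(T)&\leq\dim_kV/TV=\dim_k\bigl(V\cap\ker G(T)\bigr)\\
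&\leq\dim_k\ker G(T)=\dim_k\coker G(T)=\mu(Q).
\end{align*}

(2) The map $S(T)$ factors through $S(Y)$, so its image has length at most $\len S(Y)$. By (1), $\len S(X)\leq\len S(Y)+\mu(Q)$. Divide by $\len S(N)\geq1$ and apply Lemma~\ref{lem:simple}.
\end{proof}

\begin{remark}
It matters that $T$ is an endomorphism. A free module maps onto $N^{\oplus a}$ with zero cokernel, but it has no summand $N$ unless $N\cong R$.
\end{remark}

\section{Existence of F-splitting signatures}\label{sec:existence}

\subsection{Frobenius basics}
Let $R$ be an F-finite ring of characteristic $p$, and set $\mult{e}{M}{N}=\nu(F^e_*M,N)$. For a prime $\p$ with residue field $\kappa(\p)$ and a module $M\neq0$, put
\[
\alpha(\p)=\log_p[\kappa(\p):\kappa(\p)^p],\qquad \delta(M)=\max\{\alpha(\p)\mid\p\in\Supp M\}.
\]
Kunz \cite[Proposition~2.3]{Kunz} showed that $\alpha(\p)=\alpha(\q)+\dim R_\q/\p R_\q$ for primes $\p\subseteq\q$. So if $(R,\m,k)$ is local, then $\delta(M)=\alpha(\m)+\dim M$. In the setting of the introduction, $R$ is F-finite, $\alpha(\p)=\dim R/\p$, and $\delta(M)=\dim M$.

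The functor $F^e_*$ is exact and commutes with localization and with $\Hh^0_\p$. It multiplies lengths over $R_\p$ by $p^{e\alpha(\p)}$, so
\[
\hh{F^e_*M}=p^{e\alpha(\p)}\,\hh{M}.
\]
Since $\hh{M}>0$ exactly when $\p\in\Ass M$, it follows that $\Ass F^e_*M=\Ass M$.

Suppose that $R$ is local and that $\m$ is generated by $n\geq1$ elements. Then $\m^{np^e}\subseteq\m^{[p^e]}$. As in \cite[Lemma~1.1]{Monsky}, the Hilbert--Samuel polynomial of a module $Q\neq 0$ gives
\[
\mu(F^e_*Q)=p^{e\alpha(\m)}\len(Q/\m^{[p^e]}Q)\leq p^{e\alpha(\m)}\len(Q/\m^{np^e}Q)=O(p^{e\delta(Q)}).
\]
In particular,
\begin{equation}\label{eq:small}
\mu(F^e_*Q)=O(p^{e(\alpha(\p)-1)})\quad\text{whenever }\Supp Q\subseteq V(\p)\setminus\{\p\}.
\end{equation}

\subsection{Existence}\label{sub:existence}
In this subsection, $R$ is an F-finite complete local ring. Call two modules $M$ and $M'$ \emph{$\p$-equivalent} if there are maps $f\colon M\to M'$ and $g\colon M'\to M$ that both become isomorphisms under the functor $\Hh^0_\p(-)_\p$.

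\begin{lemma}\label{lem:compare}
Let $M$ and $M'$ be $\p$-equivalent. For every indecomposable $N$ with $\p\in\Ass N$,
\[
\mult{e}{M}{N}=\mult{e}{M'}{N}+O(p^{e(\alpha(\p)-1)}),
\]
with an implied constant independent of $N$.
\end{lemma}

\begin{proof}
The module $Q=\Hh^0_\p(M)/gf\,\Hh^0_\p(M)$ is supported in $V(\p)\setminus\{\p\}$. The endomorphism $F^e_*(gf)$ of $F^e_*M$ factors through $F^e_*M'$, and its cokernel on $\Hh^0_\p(F^e_*M)$ is $F^e_*Q$. Since $\Hh^0_\p(N)\neq0$, Proposition~\ref{prop:key}(2) gives
\[
\mult{e}{M}{N}\leq\mult{e}{M'}{N}+\mu(F^e_*Q).
\]
Now use \eqref{eq:small}, and then exchange the roles of $M$ and $M'$.
\end{proof}

The next proof is the argument used in \cite[Section~3]{MS} to split off residue fields, carried out over $R_\p$.

\begin{lemma}\label{lem:generic}
For every module $M$ and prime $\p$ there is $e_0\geq0$ such that $F^{e_0}_*M$ is $\p$-equivalent to $(R/\p)^{\oplus r}$, where $r=p^{e_0\alpha(\p)}\hh{M}$. If $\p M=0$, one may take $e_0=0$.
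\end{lemma}

\begin{proof}
Let $\n=\p R_\p$ and $L=\Hh^0_\p(M)_\p$. Since $L$ has finite length, Krull's intersection theorem gives $e_0$ with $L\cap\n^{[p^{e_0}]}M_\p=0$. If $\p M=0$, then $e_0=0$ works. Thus $F^{e_0}_*L$ embeds in the $\kappa(\p)$-vector space $F^{e_0}_*M_\p/\n F^{e_0}_*M_\p$. It follows that $F^{e_0}_*L\cong\kappa(\p)^{\oplus r}$, and a linear projection onto this subspace gives a retraction $F^{e_0}_*M_\p\to F^{e_0}_*L$.

The inclusion and the retraction are maps between the localizations at $\p$ of $(R/\p)^{\oplus r}$ and $F^{e_0}_*M$. Both induce isomorphisms on $\Hh^0_\n$. Clearing denominators gives the required maps over $R$.
\end{proof}

We can now prove Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:formula}
Let $N$ be indecomposable, $\p\in\Ass N$, and $\alpha=\alpha(\p)$. The limit
\[
s_\p(N)=\lim_{e\to\infty}p^{-e\alpha}\mult{e}{R/\p}{N}
\]
exists, and for every module $M$,
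\[
\mult{e}{M}{N}=\hh{M}\,s_\p(N)\,p^{e\alpha}+O(p^{e(\alpha-1)}).
\]
The implied constant depends only on $M$ and $\p$.
\end{theorem}

\begin{proof}
Put $a_e=\mult{e}{R/\p}{N}$. Lemmas~\ref{lem:compare} and~\ref{lem:generic}, with the additivity of $\nu(-,N)$, give
\begin{equation}\label{eq:reduce}
\mult{e+e_0}{M}{N}=\hh{M}\,p^{e_0\alpha}a_e+O(p^{e(\alpha-1)}).
\end{equation}
Apply this first to the module $F_*(R/\p)$. It is killed by $\p$ and has $\mathrm{h}^0_\p=p^\alpha$, so we may take $e_0=0$ and obtain $a_{e+1}=p^\alpha a_e+O(p^{e(\alpha-1)})$. Hence, for a constant $C$ depending only on $\p$,
\[
\bigl|p^{-(e+1)\alpha}a_{e+1}-p^{-e\alpha}a_e\bigr|\leq Cp^{-e}.
\]
Summing the geometric series shows that $s_\p(N)$ exists and that
\[
|p^{-e\alpha}a_e-s_\p(N)|\leq2Cp^{-e}.
\]
Substituting this into \eqref{eq:reduce} proves the formula for $e\geq e_0$. The finitely many smaller $e$ are absorbed into the constant, independently of $N$, because $\mult{e}{M}{N}\leq\mu(F^e_*M)$ and $s_\p(N)\leq a_0+2C\leq1+2C$.
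\end{proof}

Theorem~\ref{thm:A} is the following corollary in the case of a perfect residue field.

\begin{corollary}\label{cor:main}
Let $M\neq0$, let $N$ be indecomposable, and let $d\geq\delta(M)$. Then $p^{-ed}\mult{e}{M}{N}$ converges. If the limit is positive, then $d=\delta(M)=\delta(N)$ and $p^{-ed}\mult{e}{N}{N}$ also has a positive limit.
\end{corollary}

\begin{proof}
We may assume that $N$ is a summand of some $F^e_*M$, since otherwise the sequence is zero. Choose $\p\in\Ass N$. Then $\alpha(\p)\leq\delta(N)\leq\delta(M)\leq d$. By Theorem~\ref{thm:formula}, the sequence converges to $\hh{M}s_\p(N)$ if $\alpha(\p)=d$, and to zero otherwise. A positive limit therefore forces $\alpha(\p)=d$ and $s_\p(N)>0$. In that case Theorem~\ref{thm:formula}, applied with $M=N$, shows that $p^{-ed}\mult{e}{N}{N}$ tends to $\hh{N}s_\p(N)>0$.
\end{proof}

\begin{remark}\label{rem:periodic}
The second theorem of \cite{MS} concerns an indecomposable summand $N$ of a pushforward of $M$, a prime $\p\in\Ass N$, and an indecomposable $N'$ such that each of $N,N'$ splits from a pushforward of the other. It asserts that $p^{-e\alpha(\p)}\mult{e}{M}{N'}$ converges along certain arithmetic progressions. It also asserts that this sequence has positive limit superior exactly when $p^{-e\alpha(\p)}\mult{e}{N}{N}$ does.

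Since $\p\in\Ass N'$, Theorem~\ref{thm:formula} shows that both sequences converge outright. Their limits are $\hh{M}s_\p(N')$ and $\hh{N}s_\p(N)$, and both $\hh{M}$ and $\hh{N}$ are positive. If $N'$ splits from $F^t_*N$, then $\mult{e+t}{R/\p}{N'}\geq\mult{e}{R/\p}{N}$. So $s_\p(N)>0$ implies $s_\p(N')>0$, and the converse holds by symmetry. This proves both assertions.
\end{remark}

\subsection{Beyond complete rings}\label{sub:beyond}
Completeness was used only to know that $\End_R(N)$ is local, so everything above holds over F-finite Henselian local rings as well. The body of \cite{MS} allows rings satisfying the Krull--Remak--Schmidt condition (KRS), that is, uniqueness of decompositions into indecomposables. Theorem~\ref{thm:A} extends to these rings by completion. The reduction in case (i) below also appears in \cite[Section~3]{MS}.

\begin{proposition}\label{prop:beyond}
Let $R$ be an F-finite ring and $M,N$ be nonzero modules. Suppose that \textup{(i)} $R$ is local, or \textup{(ii)} $R$ satisfies KRS and $N$ is indecomposable. Then the conclusions of Corollary~\ref{cor:main} hold for every $d\geq\delta(M)$.
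\end{proposition}

\begin{proof}
We first find a maximal ideal $\m$, with $\m$-adic completion denoted by a hat, and indecomposable summands $N_1,\dots,N_t$ of $\widehat N$ such that
\begin{equation}\label{eq:completion}
\nu(X,N)=\min_i\bigl\lfloor\nu(\widehat X,N_i)/b_i\bigr\rfloor\quad\text{for all $X$, where } b_i=\nu(\widehat N,N_i).
\end{equation}

In case (i), a module is a summand of $X$ if and only if its completion is a summand of $\widehat X$ \cite[Chapter~1]{LW}. Since $\widehat R$ satisfies KRS, we may take the $N_i$ to be all the nonisomorphic indecomposable summands of $\widehat N$.

In case (ii), the modules $X'$ with $\nu(X',N)=0$ are closed under direct sums. So the endomorphisms of $N$ that factor through such a module form a proper ideal $\mathfrak a$ of $\End_R(N)$. Choose $\m$ in the support of $\End_R(N)/\mathfrak a$. Then $\widehat{\mathfrak a}$ is a proper ideal of $\End_{\widehat R}(\widehat N)$, so it omits the projection onto some indecomposable summand $N_1$ of $\widehat N$. If $\nu(X',N)=0$, every endomorphism of $\widehat N$ that factors through $\widehat{X'}$ lies in $\widehat{\mathfrak a}$, because $\Hom$ commutes with completion. Hence $N_1$ is not a summand of $\widehat{X'}$. Writing $X\cong N^{\oplus\nu(X,N)}\oplus X'$ gives \eqref{eq:completion} with $t=1$.

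Completion commutes with $F^e_*$ and does not increase $\delta$. Thus
\[
\mult{e}{M}{N}=\min_i\bigl\lfloor\mult{e}{\widehat M}{N_i}/b_i\bigr\rfloor,
\]
and each $p^{-ed}\mult{e}{\widehat M}{N_i}$ converges by Corollary~\ref{cor:main} (trivially if $\widehat M=0$). If $d>0$, the floors are negligible. If $d=0$, these are convergent sequences of integers and so are eventually constant. In both cases $p^{-ed}\mult{e}{M}{N}$ converges.

If its limit is positive, Corollary~\ref{cor:main} shows that $\delta(N_i)=d$ and that $p^{-ed}\mult{e}{N_i}{N_i}$ has a positive limit, for each $i$. Then $d=\delta(N_i)\leq\delta(N)\leq\delta(M)\leq d$. Finally, \eqref{eq:completion} gives $\mult{e}{N}{N}\geq\min_i\mult{e}{N_i}{N_i}$, which proves the last claim.
\end{proof}

\section{F-contributors}\label{sec:contributors}

Let $R$ again be an F-finite complete local ring. Following \cite{MS}, a module $N$ is \emph{strongly F-regular} if, for every $c$ outside the minimal primes of $N$, there are $e\geq1$ and $\phi\colon N\to F^e_*N$ such that $(F^e_*c)\circ\phi$ is a split injection.

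The proof of Corollary~\ref{cor:main} shows that an indecomposable F-contributor $N$ has $s_\p(N)>0$ for $\p\in\Ass N$. Theorem~\ref{thm:C} is therefore contained in the next statement.

\begin{theorem}\label{thm:universal}
Let $N$ be indecomposable, and let $\p\in\Ass N$ satisfy $s_\p(N)>0$.
\begin{enumerate}
\item If $\p\in\Ass M$, then $N$ splits from $F^e_*M$ for all large $e$.
\item $\Ann N=\p$ and $\Ass N=\{\p\}$.
\item $N$ is strongly F-regular.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:formula}, since $\hh{M}>0$. Taking $M=R/\p$ embeds $N$ in a torsion-free $R/\p$-module, which proves (2).

For (3), let $c\notin\p$, and let $T$ be the endomorphism $F^e_*c$ of $F^e_*N$. Proposition~\ref{prop:key}(1) with $I=0$, together with \eqref{eq:small}, gives
\[
\len\coker S(T)\leq\mu\bigl(F^e_*(N/cN)\bigr)=O(p^{e(\alpha(\p)-1)}).
\]
On the other hand, $\len S(F^e_*N)\geq\mult{e}{N}{N}$, which is asymptotic to a positive multiple of $p^{e\alpha(\p)}$. So $S(T)\neq0$ for large $e$. By the definition of $S$, this means that $T\phi$ is a split injection for some $\phi\colon N\to F^e_*N$.
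\end{proof}

\section{Conjectures and questions}\label{sec:conjectures}

Section~8 of \cite{MS} states five conjectures for F-finite local rings satisfying KRS. For complete rings, and more generally for Henselian ones, they follow from the results above. We make no claim about them for other rings.

\begin{enumerate}
\item \emph{Universality} is Theorem~\ref{thm:universal}.
\item The \emph{rank formula} says that the limit in Theorem~\ref{thm:formula} is proportional to $\hh{M}$, which is part of that theorem.
\item The \emph{total rank formula} is shown in \cite[Section~3]{MS} to follow from the rank formula. This is the only statement for which we rely on a result of \cite{MS}.
\item \emph{Geometric ergodicity} holds with the rate suggested in \cite{MS}. Indeed, by Theorem~\ref{thm:formula}, $p^{-e\delta(M)}\mult{e}{M}{N}$ differs from its limit by $O(p^{-e})$.
\item \emph{Null recurrence} would require an indecomposable summand $N$ of a pushforward of $M$ for which $p^{-e\delta(M)}\mult{e}{N}{N}$ tends to zero but has divergent sum. The same error estimate rules this out.
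\end{enumerate}

Proposition~\ref{prop:key} controls one indecomposable module at a time. It does not decide which rings have an F-contributor of full dimension. Nor does it answer the question in \cite{MS} of when the Frobenius limit of Hashimoto and Symonds \cite{HS} exists, since that limit involves all indecomposable summands at once.

\end{document}
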